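# Which anomalies can be matched by a topological field theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every spacetime dimension $d\ge4$ we determine which global anomalies are carried by a topological quantum field theory (TQFT), and which are carried by a TQFT with a unique vacuum. The symmetry may be any compact Lie group or finite higher group, bosonic or fermionic, with or without time reversal. A nonzero TQFT exists exactly when the anomaly is trivial on spheres and on one almost parallelizable manifold. Whenever a TQFT exists, a finite gauge theory exists. In dimension four we also treat unbroken one-form symmetries.

## 1. Introduction

Müller [Mü], following Freed and Monnier, defines an anomalous $d$-dimensional theory as a boundary theory of an invertible $(d+1)$-dimensional theory. He studies two examples: massless fermions with the parity anomaly, and finite gauge theories with a group-cohomology anomaly. The first boundary is gapless and the second is topological. Which invertible theories admit a topological boundary? This is the problem of symmetry-enforced gaplessness.

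### Previous results

* Group-cohomology anomalies of finite groups are carried by symmetric finite gauge theories (Wang–Wen–Witten [WWW], Tachikawa [Ta]). Kobayashi–Ohmori–Tachikawa [KOT] treat further classes.
* Witten's anomalies on spheres are not carried by TQFTs [GHOTY, CO2]. Córdova and Ohmori [CO1] found obstructions on mapping tori of $S^p\times S^q$ and asked what other obstructions exist. They found one from the K3 surface [CO2]. Ando and Thorngren [AT] give necessary conditions from bundles over surfaces.
* The strongest necessary and sufficient criterion I know is due to Debray, Ye and Yu [DYY]. For $d=4$ and a finite unitary fermionic symmetry group, a symmetric TQFT exists exactly for supercohomology anomalies. With antiunitary symmetries they prove the obstruction and trivialize the remaining anomalies by group extensions, but leave the construction of the TQFT as a conjecture.

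### Setting

Fix $d\ge4$ and put $m=\lceil d/2\rceil$. Let $\mathcal G$ be a connected space with finite fundamental group and finitely generated homotopy groups. Fix a map from $\mathcal G$ to $\Pi=K(\mathbb Z/2,1)\times K(\mathbb Z/2,2)$. Using $(w_1,w_2)\colon BO\to\Pi$, form the homotopy pullback
$$B=\mathcal G\times_\Pi BO .$$
A *$B$-manifold* is a smooth manifold with a lift of its stable tangent bundle to $B$. Spin manifolds are $B$-manifolds with trivial background field.

Fermionic symmetries correspond to $\mathcal G=BG$, and bosonic ones to $\mathcal G=BG\times K(\mathbb Z/2,2)$. Higher-form symmetries add higher homotopy groups. An element of $\pi_1B$ is *unitary* if it preserves orientation.

An *anomaly* is a homomorphism $\alpha\colon\Omega^B_{d+1}\to\mathbb C^\times$. Every torsion deformation class in the Freed–Hopkins classification [FH] is represented by an $\alpha$ of finite order. TQFTs with anomaly $\alpha$ are defined in §2.

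A theory $Z$ is *nonzero* if some nonempty manifold has a nonzero state space. It is *symmetric* if

* $\dim Z(S^{d-1})=1$, and
* when $d=2m$, also $Z(S^m\times S^m)\neq0$.

Both manifolds carry their bounding structures. The first condition says that the vacuum is unique, so the ordinary symmetry is unbroken. The second holds in every nonzero reflection-positive theory, and is the only consequence of unitarity we use.

For $j\ge4$ let $A_j\subset\Omega_j^{\rm Spin}$ be generated by the simply connected almost parallelizable manifolds. By [KM, Ad, ABP] this group is cyclic, with generator $\mathsf M_j$ as follows. Here $\Theta_j$ is the group of homotopy $j$-spheres, and $bP_{j+1}$ is the subgroup of those bounding parallelizable manifolds.

| $j$ | $A_j$ | $\mathsf M_j$ |
|---|---|---|
| $4$ | $\mathbb Z$ | the K3 surface |
| $4k\ge8$ | $\mathbb Z$ | Milnor's manifold, of signature $8\lvert bP_{4k}\rvert$ |
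| $1,2 \bmod 8$ | $\mathbb Z/2$ | a Hitchin sphere (a homotopy sphere with nonzero mod 2 index) |
| otherwise | $0$ | empty |

### Results

In Theorems A–C, $\alpha$ has finite order.

**Theorem A.** *The following are equivalent.*

1. *There is a nonzero TQFT with anomaly $\alpha$.*
2. *There is a nonzero finite gauge theory with anomaly $\alpha$.*
3. *$\alpha(S^{d+1},u)=1$ for every background $u\in\pi_{d+1}\mathcal G$, and $\alpha(\mathsf M_{d+1})=1$.*

**Theorem B.** *The following are equivalent.*

1. *There is a symmetric TQFT with anomaly $\alpha$.*
2. *There is a symmetric finite gauge theory with anomaly $\alpha$.*
3. *$\alpha(V)=1$ whenever the structure map $V\to B$, restricted to the $m$-skeleton, factors up to homotopy through a graph.*

The gauge fields have degree at most $m-1$. For $d=4$ they are therefore ordinary gauge fields with a finite gauge group.

Now let $d=2m$. For $u\in\pi_mB$, let $P_u$ be the $B$-manifold that is a $D^{m+1}$-bundle over $S^m$ with structure map $u$. Put $S_u=\partial P_u$, so that $S_0=S^m\times S^m$. Let $U\subset\pi_mB$ be a $\pi_1B$-invariant subgroup. Let $K\to B$ be a finite wedge of circles generating $\pi_1B$ and of $m$-spheres generating $U$.

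**Theorem C.** *For $d=2m$ the following are equivalent.*

1. *There is a symmetric TQFT with anomaly $\alpha$ and $Z(S_u)\ne0$ for all $u\in U$.*
2. *There is such a finite gauge theory.*
3. *$\alpha(V)=1$ whenever $V\to B$, restricted to the $m$-skeleton, factors up to homotopy through $K$.*

For $d=4$, the condition $Z(S_u)\neq0$ is what Córdova and Ohmori deduce from an unbroken one-form symmetry $u$. In our gauge theories $U$ acts trivially on all Wilson lines. So Theorem C gives the complete obstruction for zero- and one-form symmetries in four dimensions.

**Corollary 1 (finite groups).** *Let the symmetry be a finite group, bosonic or fermionic.*

*(a) Suppose the group is unitary or $d=4$. A finite-order $\alpha$ is carried by a symmetric TQFT if and only if $\alpha(\mathsf M_{d+1})=1$ and $\alpha(S^1_g\times\mathsf M_d)=1$ for every unitary holonomy $g$.*

*(b) If $d\equiv5,6\pmod 8$, every finite-order $\alpha$ is carried by a symmetric TQFT.*

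**Corollary 2 (signature anomaly).** *Let $d=4k-1\ge7$ and $\zeta\in\mathbb C^\times$. A nonzero oriented TQFT with anomaly $\zeta^{\rm signature}$ exists if and only if $\zeta^{8|bP_{4k}|}=1$. For $d=7$ the condition is $\zeta^{224}=1$.*

**Corollary 3 (parity anomaly).** *Let $d\ge5$ be odd. Consider the parity anomaly $(-1)^{{\rm ind}\,D}$ of [Mü] for one Dirac fermion of $U(1)$ charge one on spin manifolds. It is carried by a nonzero TQFT if and only if $d\not\equiv7\pmod 8$.*

**Scope.** The implications (1)⇒(3) hold without the finite-order assumption. Theorem A is false for $d=3$, where Reshetikhin–Turaev theories can have $\alpha(K3)\ne1$. Theorem B allows higher-form symmetries to be broken. We do not discuss extension down to points or reflection structures on the gauge theories.

**Sources of ideas.** The construction generalizes symmetry extension [WWW] and the relative pushforward of [Mü]. The link between finite gauge theories and stable diffeomorphism is due to Reutter and Schommer-Pries [RS]. Johnson-Freyd and Reutter have advocated a surgery-theoretic view of TQFTs. Proposition 5 is a projective version of a residual-finiteness argument of Krannich–Randal-Williams [KRW] and Gripaios–Randal-Williams [GrRW].

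## 2. Anomalous theories

Let ${\rm Bord}^B_d$ be the topological category of closed $(d-1)$-dimensional $B$-manifolds and moduli spaces of bordisms. The Pontryagin–Thom construction is a symmetric monoidal functor from it to $\Omega^{\infty+d-1}MTB$, where $\pi_jMTB=\Omega^B_j$.

Let $I$ be the spectrum with $[T,\Sigma^jI]={\rm Hom}(\pi_jT,\mathbb C^\times)$. Then $\alpha$ is a map $MTB\to\Sigma^{d+1}I$. We obtain a symmetric monoidal functor
$$\mathcal A\colon{\rm Bord}_d^B\to\Omega^\infty\Sigma^2I .$$
The target is the Picard 2-groupoid of invertible module categories over finite-dimensional super vector spaces [DG].

A *TQFT with anomaly $\alpha$* is a symmetric monoidal lax transformation $Z\colon1\Rightarrow\mathcal A$. This is the definition of [Mü, §2.2], with super vector spaces. It consists of objects $Z(Y)\in\mathcal A(Y)$ and, for bordisms $M\colon Y_0\to Y_1$, morphisms
$$Z(M)\colon\mathcal A(M)Z(Y_0)\to Z(Y_1).$$
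These are compatible with gluing, disjoint union and families. If $Y$ is null-bordant, we may regard $Z(Y)$ as a finite-dimensional super vector space.

We use three consequences of the definition.

**(F1)** Let $N$ be a compact $d$-dimensional $B$-manifold. A loop at $N$ in the moduli space with fixed boundary has a class in $\Omega^B_{d+1}$: glue its mapping torus to the trivial one along $\partial N\times S^1$. The loop acts on $\mathcal A(N)$ by $\alpha$ of this class. So if $Z(N)\ne0$, then $\alpha$ is trivial on all loops at $N$.

**(F2)** If $Z(N)\ne0$ and $N'\subset{\rm int}\,N$ has codimension zero, then $Z(N')\neq0$ and $Z(\partial N')\ne0$, because $Z(N)$ factors through them. Apply this to an identity bordism. It shows that a nonzero theory has $Z(D^d)\ne0$, whether the boundary is incoming or outgoing. In a reflection-positive theory it follows that $Z(S^m\times S^m)=\|Z(S^m\times D^m)\|^2\neq0$.

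**(F3)** For closed $M^d$, $\mathcal A(M)$ is a super line and $Z(M)$ is an even functional on it. A bordism $Q\colon M\to M'$ induces an isomorphism $\mathcal A(Q)$, which depends only on the bordism class of $Q$ relative to its boundary. If $Q$ is diffeomorphic to a cylinder, then $Z(M')\mathcal A(Q)=Z(M)$. If $M=M'$ and $\mathcal A(M)$ is even, then $\mathcal A(Q)$ is multiplication by $\alpha$ of the manifold obtained by gluing the ends of $Q$.

## 3. Topological preparation

### 3.1 Test manifolds

For a map $K\to B$ from a finite connected complex, let
$$K\to E\to B$$
be the Moore–Postnikov factorization in which $K\to E$ is $m$-connected and the fibre of $E\to B$ has no homotopy in degrees $\ge m$.

By obstruction theory, $V\to B$ lifts to $E$ if and only if its restriction to the $m$-skeleton factors through $K$. Hence condition (3) of Theorem C says that $\alpha$ is trivial on $\Omega^E_{d+1}$. The same holds for Theorem B, with $K$ a wedge of circles generating $\pi_1B$, since every map from a graph factors through this $K$.

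If $K$ is a point, $E$ is the $m$-connected cover of $B$. We denote it by $L$. Since $m\ge2$,
$$L=BO\langle m\rangle\times\mathcal G\langle m\rangle,$$
where $\langle m\rangle$ denotes the $m$-connected cover. Write $\Omega^{\langle m\rangle}_*$ for $BO\langle m\rangle$-bordism.

**Lemma 1.** *Let $j\in\{d,d+1\}$.*

*(a) $\Omega^L_j$ is generated by $\Omega_j^{\langle m\rangle}$ and the spheres $(S^j,u)$ with $u\in\pi_j\mathcal G$.*

*(b) If $j$ is odd, every class in $\Omega^L_j$ contains a homotopy sphere. For either parity, the image of $\Omega_j^{\langle m\rangle}$ in $\Omega_j^{\rm Spin}$ is $A_j$.*

*(c) Let $d$ be odd and let $Q\colon\Sigma\to\Sigma'$ be an $L$-bordism of homotopy $d$-spheres. Then $\Sigma'-\Sigma\in bP_{d+1}$. If $\Sigma'=\Sigma$ in $\Theta_d$, then $Q$ is $L$-bordant, relative to its boundary, to the disjoint union of a cylinder and a closed manifold.*

*Proof.* (a) The complementary summand to $\Omega_j^{\langle m\rangle}$ is $\pi_j(MO\langle m\rangle\wedge\mathcal G\langle m\rangle)$. The cofibre of the unit of $MO\langle m\rangle$ is $m$-connected, and $j\le2m+1$. So $\pi_j^s(\mathcal G\langle m\rangle)$ surjects onto this summand. By Freudenthal's theorem, $\pi_j\mathcal G$ surjects onto $\pi_j^s(\mathcal G\langle m\rangle)$.

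(b) By (a) it suffices to consider $\Omega_j^{\langle m\rangle}$. There are three cases.

* If $j=2m$, surgery gives an $(m-1)$-connected representative, which is almost parallelizable.
* If $j=2m-1$, then $m\geq3$ and surgery gives an $(m-2)$-connected representative. The complement of a disc has the homotopy type of an $m$-complex, so its structure comes from a framing. Framed surgery makes this complement contractible [KM, Theorem 6.6].
* If $j=2m+1$, the map $\Theta_{2m+1}\to\Omega_{2m+1}^{\langle m\rangle}$ is onto ([Wa]; see also [GRW1]). For $m=2$ its target is $\Omega_5^{\rm Spin}=0$.

Conversely, every simply connected almost parallelizable $j$-manifold has a $BO\langle m\rangle$-structure.

(c) Make $Q$ $(m-1)$-connected by surgery. Remove a neighbourhood of an arc joining its ends, leaving $Q^\circ$. This is homotopy equivalent to a wedge of $m$-spheres, so its structure comes from a framing. Its boundary is $\Sigma'\#-\Sigma$, which proves the first claim.

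If this boundary is standard, cap it off with a disc to get a closed manifold $C$. The framing of $Q^\circ$ induces a $BO\langle m\rangle$-structure on $C$, hence an $L$-structure. The surgery obstruction (signature or Arf invariant) of $Q\#-C$ vanishes. Framed surgery [KM, §§7–8] turns it into an h-cobordism, which is a cylinder because $d\ge5$. ∎

By (a) and (b), **condition (3) of Theorem A says that $\alpha$ is trivial on $\Omega^L_{d+1}$.**

### 3.2 Cutting over a graph

Let $K$ be a wedge of circles mapping to generators $g_1,\dots,g_r$ of $\pi_1B$. Choose them so that $g_2,\dots,g_r$ are unitary. There is a fibration $L\to E\to K$.

Cut a closed $E$-manifold $V$ along the transverse preimages $M_i$ of one point in each circle. The result is an $L$-bordism
$$V_0\colon\ \textstyle\bigsqcup M_i\to\bigsqcup g_iM_i .$$
Here $g_iM_i$ is the same $B$-manifold as $M_i$, with its $L$-structure changed by the monodromy. Its orientation is reversed exactly when $g_i$ is not unitary.

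Without changing the class of $V$, we may replace $M_i$ by any bordant $L$-manifold: insert the bordism followed by its reverse, and cut in the middle. These remarks apply to any structure fibred over $K$.

Let $K\to E_0\to BO$ be the factorization of §3.1 for $K\to BO$, and put $B_K=K\times_\Pi BO$. Since $K\to E_0$ and $K\to E$ are $m$-connected, obstruction theory gives maps
$$E\to E_0\to B_K\to B$$
under $K$ and over $BO$. It also gives a lift $E_0\to E$ of $E_0\to B$.

**Lemma 2.** *If $d\equiv5,6\pmod8$, the map $\Omega^{E_0}_{d+1}\to\Omega^B_{d+1}$ is zero.*

*Proof.* Let $V$ be a closed $E_0$-manifold of dimension $d+1$. We have $H^i(E_0;\mathbb Z/2)=0$ for $2\le i\le m$, and the Wu classes of $V$ vanish above degree $m$. Thus $w(V)=1+w_1$ with $w_1^2=0$. All Stiefel–Whitney numbers of $V$ therefore vanish.

The fibre of $B_K\to K$ is $B{\rm Spin}$, and the spin classes of the cut manifolds lie in $A_d=0$. So $V$ is $B_K$-bordant to a spin manifold, whose Stiefel–Whitney numbers also vanish. In dimensions $6,7 \bmod 8$ these numbers detect spin bordism [ABP]. ∎

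## 4. Existence

### 4.1 Finite gauge theories

A space is *$\pi$-finite* if it has finitely many components and finitely many nonzero homotopy groups, all finite. Let $X\to B$ be a fibration whose fibre $\Phi$ is nonempty and $\pi$-finite, with no homotopy in degrees $\ge m$. Suppose that $\alpha$ is trivial on $\Omega^X_{d+1}$.

For a compact $B$-manifold $N$, let $\mathcal F(N)$ be the space of lifts of $N\to B$ to $X$. It is $\pi$-finite. The functor $\mathcal F$ takes disjoint unions to products and gluings to homotopy pullbacks.

Choose a null-homotopy of $MTX\to\Sigma^{d+1}I$. It trivializes $\mathcal A$ on $X$-manifolds. This gives local systems $\tau\colon\mathcal F(Y)\to\mathcal A(Y)$ of rank one. For $\phi\in\mathcal F(M)$ it gives isomorphisms
$$\tau(\phi)\colon\mathcal A(M)\tau(\phi|_{Y_0})\to\tau(\phi|_{Y_1}),$$
compatible with gluing and disjoint union.

Define $Z(Y)=\lim_{\mathcal F(Y)}\tau$, the object of flat sections. Write $\mathcal F(M)_y$ for the fibre over $y\in\mathcal F(Y_1)$, and put
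$$(Z(M)s)(y)=\sum_{[\phi]\in\pi_0\mathcal F(M)_y}\ \prod_{i\ge1}\big|\pi_i(\mathcal F(M)_y,\phi)\big|^{(-1)^i}\ \tau(\phi)\,s(\phi|_{Y_0}).$$
This is the finite path integral of [Qu], in the relative form of [Mü, §4.3]. We call $Z$ a *finite gauge theory*.

The formula is natural in families and multiplicative under disjoint union. For a cylinder, $\mathcal F(M)_y$ is contractible, so identities are preserved. For a composite, $\mathcal F(M'\circ M)_z\to\mathcal F(M')_z$ is a fibration with fibres $\mathcal F(M)_y$. By the long exact homotopy sequence, the weighted sum over the total space equals the iterated weighted sum. So $Z$ respects gluing, and is a TQFT with anomaly $\alpha$.

It has two further properties.

**(G1)** *If $P=D^{d+1}$, or if $d=2m$ and $P=P_u$ with $u$ lifting to $X$, then $Z(\partial P)\ne0$.*

Indeed, $P$ is built from $\partial P$ with cells of dimension $\ge m+1$, so $\mathcal F(P)\to\mathcal F(\partial P)$ is an equivalence. Trivialize $\mathcal A(\partial P)$ using $P$. Every $\phi$ extends over $P$, so $\tau(\phi)=1$. Hence $Z(\partial P)$ is a nonempty sum of positive numbers.

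**(G2)** *If $\Phi$ is connected, then $\dim Z(S^{d-1})=1$.*

Indeed, $d\ge m+1$ gives $\mathcal F(S^{d-1})\simeq\mathcal F(D^d)\simeq\Phi$, and the disc trivializes $\tau$.

### 4.2 Finite approximation

The fibre of $E\to B$ is usually not $\pi$-finite. We show that it can be replaced by one that is. Call a fibration *small* if its fibre is connected and $\pi$-finite, with no homotopy in degrees $\ge m$.

**Proposition 3.** *Let $Y_0\to B$ be a connected finite cover, and let $E=Y_s\to\dots\to Y_0$ be fibrations. Suppose each has fibre $K(\pi,j)$ with $1\le j\le m-1$, where $\pi$ is finitely generated and either abelian or free. If $\alpha$ has finite order and is trivial on $\Omega^E_{d+1}$, then there is a factorization $E\to X\to Y_0$ with $X\to Y_0$ small and $\alpha$ trivial on $\Omega^X_{d+1}$.*

*Proof.* By downward induction on $i$ we find $E\to T\to Y_i$ with $T\to Y_i$ small and $\alpha$ trivial on $\Omega^T_{d+1}$. For $i=s$ take $T=E$.

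Suppose $T$ is given over $Y=Y_i$, and let $K(\pi,j)$ be the fibre of $Y\to Y_{i-1}$. Let $\pi^{(r)}$ be the intersection of the subgroups of $\pi$ of index at most $r$. It is characteristic and has finite index. Taking quotients fibrewise gives a tower of factorizations
$$Y\to Y^{(r)}\to Y_{i-1},$$
where the second map has fibre $K(\pi/\pi^{(r)},j)$.

Every finite quotient of $\pi_1Y$ factors through some $\pi_1Y^{(r)}$. For every finite local system $R$ we have
$$\operatorname{colim}_rH^*(Y^{(r)};R)\xrightarrow{\ \cong\ }H^*(Y;R).\tag{$*$}$$
For the fibres this is the classical goodness of finitely generated free and abelian groups and of their Eilenberg–MacLane spaces [AM, §6]. The Serre spectral sequence then gives it for $Y$.

It follows that every map $f$ from $Y$ to a $\pi$-finite space factors up to homotopy through some $Y^{(r)}$. To see this, climb the Postnikov tower of the target. The first stage is the statement about fundamental groups. At each later stage, the obstruction to lifting vanishes on $Y$, so by $(*)$ it vanishes for large $r$. The resulting lift differs from that of $f$ by a cohomology class on $Y$. By $(*)$ this difference can be corrected after increasing $r$.

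Apply this to the classifying map $Y\to B{\rm Aut}(\Phi)$ of $T\to Y$, where $\Phi$ is the fibre. The target is $\pi$-finite. So for large $r$, $T$ is pulled back from compatible small fibrations $T^{(r)}\to Y^{(r)}$. By the Serre spectral sequence, $(*)$ also holds for $T\to T^{(r)}$.

All these spaces have CW models with finite skeleta. Hence $(*)$ extends to coefficients $\mathbb Q/\mathbb Z$, twisted by the orientation character $w$. Now compare the first-quadrant Atiyah–Hirzebruch spectral sequences
$$H^p\big(T;{\rm Hom}(\pi_q^s,\mathbb Q/\mathbb Z)^w\big)\ \Longrightarrow\ {\rm Hom}(\Omega^T_{p+q},\mathbb Q/\mathbb Z)$$
for $T$ and the $T^{(r)}$. We obtain
$$\operatorname{colim}_r{\rm Hom}(\Omega^{T^{(r)}}_{d+1},\mathbb Q/\mathbb Z)\cong{\rm Hom}(\Omega^T_{d+1},\mathbb Q/\mathbb Z).$$
Since $\alpha$ takes values in roots of unity, it is trivial on some $T^{(r)}$. The composite $T^{(r)}\to Y_{i-1}$ is small, which completes the induction. ∎

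### 4.3 Proof of (3)⇒(2) in Theorems A–C

For Theorem A, let $Y_0$ be the universal cover of $B$, and use the fibrewise Postnikov tower of $L\to Y_0$. Proposition 3 gives $X$, and its gauge theory is nonzero by (G1).

For Theorems B and C, let $F=\pi_1K$. Put $Y_0=B$ and
$$Y_1=B\times_{K(\pi_1B,1)}K(F,1).$$
The fibre of $Y_1\to B$ is the classifying space of $\ker(F\to\pi_1B)$, a finitely generated free group. The map $E\to Y_1$ is an isomorphism on $\pi_1$. Its fibre is connected, with finitely generated abelian homotopy groups in degrees below $m$. So its fibrewise Postnikov tower completes a tower as in Proposition 3.

We get $E\to X\to B$ with $X\to B$ small. By (G2) the vacuum is unique. If $d=2m$, every $u\in U$, including $u=0$, lifts to $E$ and hence to $X$. So $Z(S_u)\ne0$ by (G1). ∎

The implications (2)⇒(1) are trivial. It remains to prove (1)⇒(3).

## 5. Obstructions for nonzero theories

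Let $Z$ be a nonzero TQFT with anomaly $\alpha$. The next two propositions complete the proof of Theorem A.

**Proposition 4.** *$\alpha$ is trivial on every homotopy $(d+1)$-sphere with a $B$-structure.*

*Proof.* Since $d+1\ge5$, the sphere is the union of a disc $D^{d+1}$ and a cylinder $D^d\times[0,1]$. The gluing is the identity except on $D^d\times\{1\}$, where it is a diffeomorphism fixing the boundary. Deform the $B$-structure to be constant on $D^{d+1}$. The cylinder is then a loop at $D^d$ whose class is the given sphere. Apply (F2) and (F1). ∎

**Proposition 5.** *If $d=4k-1\ge7$, then $\alpha(\mathsf M_{4k})=1$.*

*Proof.* Put $n=m-1=2k-1$ and $b=|bP_{4k}|$. Fix $g\ge2$. Embed $W=\#_g(S^n\times S^n)$ in $D^d$ as the boundary of a handlebody, with the induced stable framing. By (F2), $\mathcal H=Z(W)$ is a nonzero finite-dimensional space.

*Step 1: the mapping class group.* Let $W^\circ$ be $W$ minus a disc, and let $\Gamma=\pi_0{\rm Diff}_\partial(W^\circ)$. Kreck [Kr] shows that $\Gamma\to{\rm Sp}_{2g}(\mathbb Z)$ has image of finite index. Its kernel is an extension of ${\rm Hom}(H_nW,S\pi_nSO(n))$ by $\Theta_d$, where $S\pi_nSO(n)$ is the image of $\pi_nSO(n)$ in $\pi_nSO(n+1)$.

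The space of $BO\langle m\rangle$-structures on $W^\circ$ relative to the boundary is homotopy discrete, and is a torsor for ${\rm Hom}(H_nW,\pi_nO)$. Kreck's kernel acts on it by translations, through the map $S\pi_nSO(n)\to\pi_nO$. For odd $n$ this map is injective with finite cokernel [Kra, §§1–2].

Let $\Lambda\subset\Gamma$ be the stabilizer of our structure. It follows that $\Lambda$ is an extension of a finite-index subgroup of ${\rm Sp}_{2g}(\mathbb Z)$ by $\Theta_d$. It is the fundamental group of the corresponding moduli space $\mathcal M$ of $BO\langle m\rangle$-manifolds.

Mapping tori give a homomorphism from $\Lambda$ to the finite group $\Omega_d^{\langle m\rangle}$. Its kernel $\Lambda_0$ is finitely generated. By Lemma 1(c), $\Lambda_0\cap\Theta_d\subset bP_{4k}$.

*Step 2: the projective representation.* Let $\mathcal M_0\to\mathcal M$ be the cover corresponding to $\Lambda_0$. The Pontryagin–Thom map of the universal $W$-bundle over $\mathcal M_0$ is trivial on $\pi_0$ and $\pi_1$. So $\mathcal A$ restricts to a flat $\mathbb C^\times$-gerbe on $\mathcal M_0$. Its holonomy on an oriented surface $S\to\mathcal M_0$ is $\alpha(T_S)$, where $T_S$ is the total space of the $W$-bundle over $S$.

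The theory $Z$ is a flat bundle twisted by this gerbe. It therefore gives a homomorphism $\Lambda_0\to{\rm PGL}(\mathcal H)$ with the following property. If $S$ has monodromies $x_i,y_i$, then any lifts to ${\rm GL}(\mathcal H)$ satisfy
$$\textstyle\prod_i[\tilde x_i,\tilde y_i]=\alpha(T_S)^{\pm1}.\tag{$**$}$$
A stable framing of $S$ makes $T_S$ a $BO\langle m\rangle$-manifold. By Lemma 1(b), if its signature is $\pm8b$ then it is spin bordant to $\pm\mathsf M_{4k}$.

*Step 3: Deligne's theorem.* Let $e\in H^2({\rm Sp}_{2g}(\mathbb Z);\mathbb Z)$ classify the central extension pulled back from the universal cover of ${\rm Sp}_{2g}(\mathbb R)$. The signature of $T_S$ is $\pm4\langle e,[S]\rangle$ [Me]. Deligne [De] proved that every finite-index subgroup of this extension contains $2\mathbb Z$.

Let $\Delta\subset{\rm Sp}_{2g}(\mathbb Z)$ have finite index, with preimage $\tilde\Delta$. The sequence
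$$H_2(\Delta)\xrightarrow{e}\mathbb Z\to H_1(\tilde\Delta)$$
is exact. The last group is finitely generated abelian, hence residually finite, so $2$ maps to zero in it. Thus *every such $\Delta$ has a class in $H_2(\Delta)$ on which $e$ takes the value $2$.*

*Step 4: conclusion.* Suppose $z=\alpha(\mathsf M_{4k})\ne1$. Let $H\subset{\rm GL}(\mathcal H)$ be generated by the scalar $z$ and lifts of finitely many generators of $\Lambda_0$. By Malcev's theorem, finitely generated linear groups are residually finite. So $H$ has a finite-index subgroup $H'$ that does not contain $z$.

The elements of $\Lambda_0$ having a lift in $H'$ form a finite-index subgroup $\Lambda_1$. Apply Step 3 to its image $\Delta$ in ${\rm Sp}_{2g}(\mathbb Z)$. Represent the resulting class by a surface, and lift its monodromies to $x_i,y_i\in\Lambda_1$. Then
$$\textstyle\prod[x_i,y_i]\in\Lambda_0\cap\Theta_d\subset bP_{4k},\qquad\text{so}\qquad\big(\prod[x_i,y_i]\big)^b=1 .$$
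The last relation defines a surface $S\to\mathcal M_0$ with $\langle e,[S]\rangle=2b$. So $T_S$ has signature $\pm8b$. Choosing the lifts in $(**)$ inside $H'$ gives $z\in H'$, a contradiction. ∎

## 6. Obstructions for symmetric theories

Now let $Z$ be symmetric.

**Lemma 6.** *There is $c\neq0$ such that $Z(M')\mathcal A(C)=c\,Z(M)$ for the trace $C\colon M\to M'$ of every $0$-surgery. Moreover $Z(S^d)\ne0$, and if $d\ge5$ then $Z(\Sigma)\neq0$ for every homotopy $d$-sphere with a $B$-structure.*

*Proof.* A $0$-surgery replaces $S^0\times D^d$ by $D^1\times S^{d-1}$. Identify the anomalies of these two manifolds using the handle $D^1\times D^d$. They then define vectors in the same one-dimensional space. The first is nonzero by (F2). The second is nonzero because it is a bent identity bordism. Their ratio $c$ is the same for all handles, since all $B$-structures on a handle are isomorphic.

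The sphere is the composite of a disc, a cylinder and a disc. These give three nonzero maps between one-dimensional spaces. ∎

### 6.1 Even dimensions: Theorems B and C

Let $d=2m$. Theorem B is the case $U=0$ of Theorem C, so assume condition (1) of Theorem C.

Form the boundary connected sum of $D^{d+1}$ and the $P_u$, for the chosen generators $u$ of $U$. Attach one $1$-handle for each circle of $K$. The result is a $B$-manifold $P\simeq K$. Its boundary $M$ is an $E$-manifold, and $M\to E$ is $m$-connected. By Lemma 6,
$$Z\big(M\,\#\,\#_g(S^m\times S^m)\big)\ne0\quad\text{for all }g .$$
By (F2) the same holds after removing a disc.

Let $\theta\colon E\times_{BO}BO(d)\to BO(d)$. Consider the moduli space of $\theta$-manifolds with a fixed nonempty boundary and $m$-connected structure map. Stabilize it by connected sum with the standard $S^m\times S^m$. Galatius and Randal-Williams [GRW2, Theorem 1.5] prove that, if this space is nonempty, its Pontryagin–Thom map to $\Omega^\infty MT\theta$ is a homology isomorphism. Their theorem holds in every even dimension, including four.

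Apply this to $H_1$ of the component of $M\setminus{\rm int}\,D^d$. Every element of $\pi_1MT\theta$ is then the class of a loop at one of the punctured manifolds above. By (F1), $\alpha$ is trivial on the image of $\pi_1MT\theta$.

Finally, $\pi_1MT\theta\to\Omega^E_{d+1}$ is onto, because a closed odd-dimensional manifold has a nowhere-zero vector field. So $\alpha$ is trivial on $\Omega^E_{d+1}$. ∎

### 6.2 Odd dimensions: Theorem B

Let $d=2m-1$, and let $V$ be a closed $E$-manifold of dimension $d+1$. By §5 and Lemma 1, $\alpha$ is trivial on $\Omega^L_{d+1}$.

Cut $V$ as in §3.2. By Lemma 1(b) we may assume that the cut manifolds are homotopy spheres $\Sigma_i$. Let $M$ be the $B$-manifold $\bigsqcup\Sigma_i$. Take connected sums of $L$-manifolds, with traces
$$C\colon\textstyle\bigsqcup\Sigma_i\to\Sigma=\#\Sigma_i,\qquad C'\colon\bigsqcup g_i\Sigma_i\to\Sigma'=\#g_i\Sigma_i .$$
Put $Q=C'\circ V_0\circ\bar C$, where $\bar C$ is the reverse of $C$. In $\Theta_d$, the difference $\Sigma'-\Sigma$ is $0$ if $g_1$ is unitary, and is $-2\Sigma_1$ otherwise.

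*Case 1: $\Sigma'=\Sigma$ in $\Theta_d$.* Lemma 1(c) and (F3) give $Z(\Sigma')\mathcal A(Q)=Z(\Sigma)$. By Lemma 6,
$$c^{r-1}Z(M)\mathcal A(V_0)=Z(\Sigma')\mathcal A(C')\mathcal A(V_0)=Z(\Sigma')\mathcal A(Q)\mathcal A(C)=Z(\Sigma)\mathcal A(C)=c^{r-1}Z(M).$$
Since $Z(M)\ne0$, the line $\mathcal A(M)$ is even and $\mathcal A(V_0)=1$. Hence $\alpha(V)=1$.

In the remaining cases $g_1$ is not unitary, and $2\Sigma_1\in bP_{d+1}$ by Lemma 1(c).

*Case 2: $d\not\equiv5\pmod8$.* Brumfiel [Br] proved that $bP_{d+1}$ is then a direct summand of $\Theta_d$. Elements of $bP_{d+1}$ bound framed manifolds. So we may replace $\Sigma_1$ by a bordant $L$-manifold lying in a complementary summand. Then $2\Sigma_1=0$, and Case 1 applies.

*Case 3: $d\equiv5\pmod8$.* Let $V'$ be $V$ with the structure obtained through $E\to E_0\to E$. By Lemma 2, $\alpha(V')=1$. The first cut manifold of $V\sqcup-V'$ is bordant to $\Sigma_1\#-\Sigma_1$ with some $L$-structure, and this is the standard sphere. Case 1 gives $\alpha(V)=\alpha(V')=1$. ∎

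This completes the proofs of Theorems A, B and C.

## 7. Proofs of the corollaries

**Corollary 1.** Here $\mathcal G$ has no homotopy above degree two, so $L=BO\langle m\rangle$ and $E=E_0$. Part (b) follows from Lemma 2 and Theorem B.

For (a), the listed manifolds are among the test manifolds of Theorem B(3). It remains to show that they generate the image of $\Omega^E_{d+1}$.

Let $V$ have cut manifolds $M_i$. Subtracting $S^1_{g_i}\times M_i$ makes the $i$-th cut manifold null-bordant whenever $g_i$ is unitary. If $d=4$ and $g_1$ is not unitary, the bordism $V_0$ gives $2[M_1]=0$ in $\Omega_4^{\rm Spin}=\mathbb Z$, so $[M_1]=0$. What remains therefore comes from $\Omega^L_{d+1}$. By Lemma 1(b), the class of $V$ in $\Omega^B_{d+1}$ is a combination of $\mathsf M_{d+1}$ and the $S^1_g\times\mathsf M_d$. ∎

**Corollary 2.** Take $\mathcal G=K(\mathbb Z/2,2)$, so that $B=BSO$ and $\pi_{d+1}\mathcal G=0$. The condition is necessary by Proposition 5. It forces $\alpha$ to have finite order, so it is sufficient by Theorem A. Finally, $|bP_8|=28$. ∎

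**Corollary 3.** Take $\mathcal G=BU(1)$ with the trivial map to $\Pi$. Then $\pi_{d+1}\mathcal G=0$, so the only condition is that $\hat A(\mathsf M_{d+1})$ be even. It vanishes unless $d+1=4k$. In that case [MK] and the known order of the image of $J$ give
$$\hat A(\mathsf M_{4k})=\pm a_k\cdot{\rm numerator}(B_{2k}/4k),$$
where $B_{2k}$ is the Bernoulli number, $a_k=2$ for odd $k$, and $a_k=1$ for even $k$. The numerator is odd. So the condition fails exactly when $k$ is even. ∎
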